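\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\setsep}{\;;\;}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}

\declaretheorem[name=Theorem, numberwithin=section]{theorem}
\declaretheorem[name=Lemma, sibling=theorem]{lemma}
\declaretheorem[name=Proposition, sibling=theorem]{proposition}

\title{Failure of Best Approximation from Subspaces of Separable Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In a Hilbert space, every point has a unique nearest point in every closed subspace. Subspaces with this property are called Chebyshev subspaces. \name{Garkavi} constructed a non-separable Banach space without non-trivial Chebyshev subspaces, which left the question whether a separable one exists. We show that it does, by an arbitrarily small change of the norm of $c_0$.

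Furthermore, we construct an equivalent norm on $c_0$ for which nearest points always exist only in the subspaces where this cannot be avoided: the finite-dimensional ones, the kernels of norm-attaining functionals, and the whole space. This extends a theorem of \name{Read} from finite to arbitrary codimension.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that a painter offers you the following bet. You manufacture a convex, centrally symmetric balloon. She then sets up a flat wall or a straight wire. You choose where to hold the balloon and begin to inflate it, and she wins if she can mark the first contact with a single dot of paint. A round balloon is a poor choice. A cube looks better, but she only has to tilt her wall. In fact you lose with every balloon, unless you can persuade her to play in infinitely many dimensions. In one part of this paper, we build a balloon that wins against all walls and wires. In the other part, we build a balloon that usually has no first contact at all.

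To say this precisely, let $Y$ be a closed subspace of a real Banach space $X$. It is \emph{proximinal} if every point of $X$ has a nearest point in $Y$, and it is a \emph{Chebyshev subspace} if every point has exactly one. We call $Y$ \emph{non-trivial} if $\{0\}\neq Y\neq X$.

The existence of such subspaces is a classical topic of approximation theory, see \cite{Sin70,Sin74}. Every finite-dimensional space contains Chebyshev lines, by a theorem of \name{Ewald}, \name{Larman} and \name{Rogers} \cite{ELR70}. Every exposed point of the unit ball gives a Chebyshev hyperplane. The space $L_1[0,1]$ has no non-trivial Chebyshev subspaces of finite dimension or finite codimension, and $c_0$ has none of infinite dimension, see \name{Phelps} \cite{Phe60} and \cite{Sin70}. Still, both spaces have non-trivial Chebyshev subspaces of the remaining kind. \name{Garkavi} \cite{Gar64} found a Banach space that has none at all, but it is not separable. The question whether every separable Banach space of dimension at least two has a non-trivial Chebyshev subspace dates from that time, see \name{Singer}'s books \cite{Sin70,Sin74}. We know of no earlier solution, and we answer it in the negative.

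\begin{restatable}{theorem}{nochebyshev}
\label{thm:chebyshev}
For every $\eps>0$ there is a norm $\nu$ on $c_0$ with $\norm{\cdot}_\infty\le\nu\le(1+\eps)\norm{\cdot}_\infty$ such that $(c_0,\nu)$ has no non-trivial Chebyshev subspace.
\end{restatable}

If uniqueness is dropped, some subspaces cannot be avoided. Finite-dimensional subspaces are proximinal by compactness, and so are the kernels of norm-attaining functionals. Answering another question of \name{Singer}, \name{Read} \cite{Rea18} renormed $c_0$ so that no subspace of finite codimension at least two is proximinal. \name{Rmoutil} \cite{Rmo17} showed that the norm-attaining functionals of this space contain no two-dimensional subspace. \name{Kadets}, \name{L\'opez}, \name{Mart\'in} and \name{Werner} \cite{KLMW20} extended both results to suitable renormings of all separable spaces containing $c_0$. These theorems do not cover subspaces of infinite dimension and infinite codimension. Our second result does.

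\begin{theorem}
\label{thm:proximinal}
For every $\eps>0$ there is a norm $\mu$ on $c_0$ with $\norm{\cdot}_\infty\le\mu\le(1+\eps)\norm{\cdot}_\infty$ such that every non-trivial proximinal subspace of $(c_0,\mu)$ is finite-dimensional or a hyperplane.
\end{theorem}

The two norms are different, and neither theorem is deduced from the other.

A related work is \name{Epperlein}'s paper \cite{Epp25} on finite-dimensional norms without norm-one projections of intermediate rank, a phenomenon studied by \name{Bosznay} and \name{Garay} \cite{BG86}. There, a statement about all subspaces is translated into one about normals of supporting hyperplanes. A norm-one projection confines the normals along its range to a proper subspace, and general position rules this out \cite[Proposition 2.2, Corollary 2.3]{Epp25}. A continuum of subspaces is then handled by a net of certificates from linear duality \cite[Section 6]{Epp25}.

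Best approximation is not considered in \cite{Epp25}, but it is the non-linear form of the same situation. The kernel of a norm-one projection is proximinal, and the points of minimal norm in the cosets of any subspace $Y$ have normals in $Y^\perp$. For Theorem~\ref{thm:proximinal} we put the normals into general position. For Theorem~\ref{thm:chebyshev} we build nets of certificates at all scales into the norm. We borrow two devices from \cite{Rea18,KLMW20}: adding a weighted sum of seminorms made from a dense sequence of functionals, and separating normals by their tails.

Section~\ref{sec:notation} fixes the notation. The norm $\mu$ is constructed in Section~\ref{sec:norm}, and Section~\ref{sec:finite} treats finite codimension. Section~\ref{sec:gap} derives an estimate for proximinal subspaces of infinite codimension, which is used in Section~\ref{sec:infinite} to prove Theorem~\ref{thm:proximinal}. The proof of Theorem~\ref{thm:chebyshev} is in Section~\ref{sec:chebyshev} and depends only on Section~\ref{sec:notation}.

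\section{Notation and Preliminaries}
\label{sec:notation}
All spaces are real and $\bbN=\{1,2,\dots\}$. We write $\norm{\cdot}$ for the supremum norm on $c_0$ and $\norm{\cdot}_1$ for the norm of $\ell_1=c_0^*$. The unit vectors are $e_m$ and the coordinate functionals are $e_m^*$. A bounded sequence in $c_0$ converges weakly to a point of $c_0$ iff it converges to that point coordinatewise. For a symmetric bilinear form $B$ we abbreviate $B(x,x)$ to $B(x)$.

Let $\nu$ be an equivalent norm on $c_0$ with dual norm $\nu^*$. We call $f\in\ell_1$ a \emph{normal} at $x\neq0$ if
\[
\nu^*(f)=\nu(x)\quad\text{and}\quad f(x)=\nu(x)^2 .
\]
Since $f(x+sh)\le\nu(x)\nu(x+sh)$, a normal satisfies
\begin{equation}\label{eq:derivative}
f(h)\le\nu(x)\lim_{s\downarrow0}\frac{\nu(x+sh)-\nu(x)}{s}\qquad\text{for all }h\in c_0 .
\end{equation}

We use the following standard results.
\begin{enumerate}[(i)]
\item The norm-attaining functionals are dense in the dual of every Banach space (Bishop--Phelps \cite{BP61}).
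\item A pointwise limit of a sequence of continuous maps between Banach spaces has a dense set of points of continuity (Baire).
\item An odd continuous map from the sphere of an $(n+1)$-dimensional space to $\bbR^n$ has a zero (Borsuk--Ulam).
\item Every finite-dimensional normed space has a basis of unit vectors whose coefficient functionals have norm one (Auerbach).
\end{enumerate}

The next lemma says that normals are certificates for best approximation.

\begin{lemma}\label{lem:certificate}
Let $Y$ be a closed subspace of $(c_0,\nu)$.
\begin{enumerate}[(a)]
\item A point $x\neq0$ satisfies $\nu(x)=\dist(x,Y)$ iff some normal at $x$ lies in $Y^\perp$.
\item If $Y$ is proximinal, then the functionals in $Y^\perp$ that attain their norm on $(c_0,\nu)$ are dense in $Y^\perp$. If $Y$ also has finite codimension, then all functionals in $Y^\perp$ attain their norm.
\end{enumerate}
\end{lemma}
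\begin{proof}
The dual of $c_0/Y$ is isometric to $Y^\perp$, so (a) follows from the Hahn--Banach theorem. If $Y$ is proximinal, then every coset contains a point of minimal norm. A functional that attains its norm on $c_0/Y$ therefore attains it on $c_0$. Now (b) follows from the Bishop--Phelps theorem and from compactness, respectively.
\end{proof}

\section{A Norm with Normals in General Position}
\label{sec:norm}
We may assume $\eps\le\frac15$. The unit ball of $\mu$ will be an intersection of countably many ellipsoidal sets, each of which is a slightly bent slab. There are two ways of bending, and we describe them first. Set
\[
\gamma_m:=2^{-m},\qquad r_m:=4^{-m^3}.
\]
For $\theta\in\{0,1\}$ define
\[
g^\theta_m(x):=\begin{cases}x_m+\gamma_mx_{m+1}&\text{if }m\equiv\theta \pmod 2,\\ x_m&\text{otherwise,}\end{cases}
\qquad
Q_\theta(x,z):=\sum_{m=1}^\infty r_m\,g^\theta_m(x)\,g^\theta_m(z).
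\]
We have $\abs{g^\theta_m(x)}\le\frac32\norm{x}$ and $\sum_m r_m<\frac13$, hence $Q_\theta(x)\le\norm{x}^2$. Each coordinate $x_m$ equals $g_m^\theta(x)$ or $g_m^\theta(x)-\gamma_mg^\theta_{m+1}(x)$. So $Q_\theta$ is positive definite, and convergence with respect to $Q_\theta$ implies coordinatewise convergence.

Next we choose the slabs. Put
\[
t_k:=\eps4^{-k},\qquad q(x):=\max_j2^{-j}\abs{x_j}.
\]
An \emph{index} is a tuple $a=(k,n,j,\omega)\in\bbN^3\times\{-1,1\}$. We call $k$ its \emph{level}, and its \emph{type} is $\theta:=k\bmod 2$. For each index choose a number $0<\delta_a\le t_k^2/100$ and an infinite set $I_a\subseteq\bbN$ of integers congruent to $\theta$ modulo $2$. Do this so that the sets $I_a$ are pairwise disjoint and $\delta_a\to0$ along an enumeration of the indices. Define
\begin{align*}
\ell^0_a&:=(1-t_k^2)\,e_n^*+\omega\,t_k2^{1-j}e_j^*,\\
\ell_a&:=\ell_a^0+\delta_a\sum_{m\in I_a}r_m\,g_m^\theta,\\
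B_a(x,z)&:=\ell_a(x)\ell_a(z)+\delta_a^2\,Q_\theta(x,z),
\end{align*}
and finally
\[
\mu(x):=\sup_a\sqrt{B_a(x)} .
\]
We call $a$ \emph{active} at $x$ if $B_a(x)=\mu(x)^2$.

\begin{lemma}\label{lem:basic}
Let $x\in c_0\setminus\{0\}$.
\begin{enumerate}[(a)]
\item We have $\norm{x}<\mu(x)\le(1+t_1)\norm{x}$.
\item The set of indices active at $x$ is finite and non-empty. Every index active at a point sufficiently close to $x$ is active at $x$.
\item If $t_k<q(x)/\mu(x)<\frac{11}{10}t_k$, then all indices active at $x$ have level $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\norm{x}=1$. Put $t:=q(x)\in(0,\frac12]$. For every index,
\begin{equation}\label{eq:perturbation}
\bigl|\sqrt{B_a(x)}-\abs{\ell_a^0(x)}\bigr|\le2\delta_a\le t_k^2/50 .
\end{equation}
The maximum of $\abs{\ell_a^0(x)}$ over the indices of level $k$ is
\[
p_k:=1-t_k^2+2t_kt=1+t^2-(t-t_k)^2 .
\]
Since $p_k\le1-t_k^2+t_k$, we get the upper bound in (a). If $t_k<t$, then $p_k\ge1+t_k^2$, which gives the lower bound.

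Every sequence of distinct indices has a subsequence along which one of $k,n,j$ tends to infinity. In each of these cases $\limsup\abs{\ell_a^0(x)}\le1$. Since $\delta_a\to0$, we obtain $\limsup_a\sqrt{B_a(x)}\le1<\mu(x)$. The norms $\sqrt{B_a}$ are uniformly Lipschitz, so (b) follows.

In the situation of (c) we have $t_k<t<\frac54t_k$, because $t_1\le\frac1{20}$. Let $l\neq k$ and $T:=\max\{t_k,t_l\}$. Then $\abs{t-t_k}\le\frac14T$ and $\abs{t-t_l}\ge\frac{11}{16}T$, so $p_k-p_l\ge\frac25T^2$. By \eqref{eq:perturbation}, no index of level $l$ is active.
\end{proof}

Thus $\mu$ is an equivalent norm with the required bounds. In Sections~\ref{sec:norm}--\ref{sec:infinite}, normals and distances refer to $\mu$.

\begin{lemma}\label{lem:normals}
Let $f$ be a normal at $x\neq0$. There is a convex combination $B=\sum_a\lambda_aB_a$ over the indices active at $x$ such that $f=B(x,\cdot)$. For every $z\in c_0$,
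\begin{equation}\label{eq:convexity}
B(z-x)\le\mu(z)^2-2f(z)+\mu(x)^2 .
\end{equation}
In particular, if $\mu(z_i)\to\mu(x)$ and $f(z_i)\to\mu(x)^2$, then $z_i\to x$ weakly.
\end{lemma}
\begin{proof}
By \eqref{eq:derivative} and Lemma~\ref{lem:basic}(b), we have $f(h)\le\max_aB_a(x,h)$ for all $h$, where $a$ runs over the finitely many active indices. By the separation theorem, $f$ lies in the convex hull of the functionals $B_a(x,\cdot)$. Expanding $B(z-x)$ and using $B(z)\le\mu(z)^2$ gives \eqref{eq:convexity}. The last claim follows because $B$ dominates a positive multiple of $Q_0$ or of $Q_1$.
\end{proof}

\section{Subspaces of Finite Codimension}
\label{sec:finite}
The tails of the functionals $\ell_a$ are independent, so the coefficients $\lambda_a$ can be detected from a normal. This gives \name{Read}'s property for the norm $\mu$.

\begin{proposition}\label{prop:finite}
No subspace of $(c_0,\mu)$ of finite codimension at least two is proximinal.
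\end{proposition}
\begin{proof}
Assume that $Y$ is such a proximinal subspace. By Lemma~\ref{lem:certificate}(b), every $f\in Y^\perp\setminus\{0\}$ is a normal at some point $x$. Write $f=\sum_b\lambda_bB_b(x,\cdot)$ as in Lemma~\ref{lem:normals}. For a fixed index $b$ of type $\theta$ and all large $m$,
\begin{align*}
\ell_b(e_{m+1})&=\delta_b\bigl(r_m\gamma_m\mathbf 1_{I_b}(m)+r_{m+1}\mathbf 1_{I_b}(m+1)\bigr),\\
\abs{Q_\theta(x,e_{m+1})}&\le r_m\gamma_m\abs{g^\theta_m(x)}+r_{m+1}\abs{g^\theta_{m+1}(x)} .
\end{align*}
We have $r_{m+1}/(r_m\gamma_m)\to0$, and $g_m^\theta(x)\to0$ because $x\in c_0$. Hence, for every index $a$,
\begin{equation}\label{eq:tail}
L_a(f):=\lim_{m\in I_a,\;m\to\infty}\frac{f(e_{m+1})}{r_m\gamma_m}=\lambda_a\delta_a\ell_a(x).
\end{equation}
The limit defines a linear functional $L_a$ on $Y^\perp$.

If $a$ is active at $x$, then $\ell_a(x)^2\ge(1-\delta_a^2)\mu(x)^2$, so $\abs{\ell_a(x)}\ge\mu(x)/2$. By \eqref{eq:tail} there is thus an index $a$ with $L_a\neq0$. Since $\dim Y^\perp\ge2$, we can choose $f_0,h\in Y^\perp$ with $f_0\neq0$, $L_a(f_0)=0$ and $L_a(h)=1$.

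Let $f_s:=f_0+sh$ be a normal at $x_s$. As $s\to0$, we have $\mu(x_s)=\mu^*(f_s)\to\mu(x_0)$ and $f_0(x_s)=\mu(x_s)^2-sh(x_s)\to\mu(x_0)^2$. So $x_s\to x_0$ weakly by Lemma~\ref{lem:normals}.

For $s\neq0$, the identity $L_a(f_s)=s$ and \eqref{eq:tail} show that $a$ is active at $x_s$ and that $\ell_a(x_s)$ has the sign of $s$. Letting $s$ tend to zero from either side gives both $\ell_a(x_0)\ge\mu(x_0)/2$ and $\ell_a(x_0)\le-\mu(x_0)/2$. This is a contradiction.
\end{proof}

\section{A Gap Estimate for Proximinal Subspaces}
\label{sec:gap}
In this section and the next, $Y$ is a proximinal subspace of $(c_0,\mu)$ of infinite codimension.

\begin{lemma}\label{lem:R}
Every coset $z+Y$ contains exactly one point $R(z)$ of minimal $\mu$-norm. The map $R$ is odd, and $z_i\to z$ in norm implies $R(z_i)\to R(z)$ weakly. Moreover, $R$ is continuous in norm at the points of a dense subset of $c_0$.
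\end{lemma}
\begin{proof}
For $z\in Y$, uniqueness and continuity at $z$ are clear. Otherwise let $x$ be a point of minimal norm in $z+Y$, and let $f\in Y^\perp$ be a normal at $x$. Since $f$ is constant on the coset, \eqref{eq:convexity} shows that $x$ is unique. It follows that $R$ is odd.

If $z_i\to z$, then $\mu(R(z_i))=\dist(z_i,Y)\to\mu(x)$ and $f(R(z_i))=f(z_i)\to\mu(x)^2$. So Lemma~\ref{lem:normals} gives weak convergence. Consequently, the truncations of $R$ to the first $m$ coordinates are continuous. They converge pointwise to $R$, because $R$ takes values in $c_0$. Baire's theorem gives the last claim.
\end{proof}

Next we show that both ways of bending are seen by $Y$.

\begin{lemma}\label{lem:types}
For each $\theta\in\{0,1\}$ there is a point $x=R(x)\neq0$ at which $R$ is continuous in norm and all active indices have type $\theta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:R}, the positive function
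\[
\chi(z):=q(R(z))/\mu(R(z))
\]
is continuous on the connected set $c_0\setminus Y$. Given $n$, choose an $(n+1)$-dimensional subspace that meets $Y$ only in the origin. By the Borsuk--Ulam theorem, its sphere contains a point $z$ for which the first $n$ coordinates of $R(z)$ vanish. Then $\chi(z)\le2^{-n}$. So the range of $\chi$ contains an interval $(0,t)$ with $t>0$.

For large $k\equiv\theta\pmod 2$, the open set $\{z\setsep t_k<\chi(z)<\frac{11}{10}t_k\}$ is therefore non-empty. It contains a point $z$ at which $R$ is continuous. Put $x:=R(z)$. Since $R(x+u)=R(z+u)$ for all $u$, the map $R$ is continuous at $x$. Lemma~\ref{lem:basic}(c) finishes the proof.
\end{proof}

We measure how much of a vector is visible up to coordinate $m$ by the two seminorms
\[
\abs{y}_m:=\max_{i\le m}\abs{y_i},\qquad
\abs{y}'_m:=\max\bigl\{\abs{y}_{m-1},\,\abs{y_m+\gamma_my_{m+1}}\bigr\}\qquad(m\ge2).
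\]
Put $\sigma_m:=\sqrt{r_{m+1}/r_m}=2^{-3m^2-3m-1}$. The following estimate says that, up to an error of order $\sigma_m$, the visible part of a vector in $Y$ is also the visible part of a vector in $Y$ of comparable size.

\begin{proposition}\label{prop:gap}
There are constants $C$ and $m_0$ with the following property. Let $m\ge m_0$ and let $s$ be $\abs{\cdot}_m$ or $\abs{\cdot}'_m$. For every $y\in Y$ there is $w\in Y$ with
\[
\norm{w}\le C\,s(y)\qquad\text{and}\qquad s(y-w)\le C\sigma_m\norm{y}.
\]
\end{proposition}
\begin{proof}
We have $s(y)=\max\{\abs{y}_{m-1},\abs{g_m^\theta(y)}\}$ for one $\theta\in\{0,1\}$, so we may treat each $\theta$ separately. From the definition of the functionals $g^\theta_i$ we get
\begin{equation}\label{eq:visible}
s(y)\le2\max_{i\le m}\abs{g_i^\theta(y)}\le2\sqrt{Q_\theta(y)/r_m},
\end{equation}
and $s(v)=0$ implies $g_i^\theta(v)=0$ for all $i\le m$.

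Let $x$ be the point given by Lemma~\ref{lem:types} and let $A$ be the set of indices active at $x$. Choose $0<c\le\frac14$ so small that for $\norm{u}\le c$ the point $R(x-u)$ is non-zero, lies within distance $\frac14$ of $x$ in the supremum norm, and has all its active indices in $A$. Choose $m_0$ so that the functionals $\ell_a^0$, $a\in A$, only involve coordinates below $m_0$.

If $m\ge m_0$, $s(v)=0$ and $a\in A$, then only terms with weights $r_i$, $i>m$, contribute to $\ell_a(v)$ and to $Q_\theta(\cdot,v)$. Hence there is a constant $K$, independent of $m$, such that
\begin{equation}\label{eq:invisible}
\abs{B_a(z\pm v)-B_a(z)}\le Kr_{m+1}
\end{equation}
whenever $a\in A$, $s(v)=0$, $\norm{v}\le2$ and $\norm{z-x}\le1$.

\emph{Step 1.} We find a constant $C_1$, independent of $m$, such that for every $y\in Y$ with $\norm{y}=1$ and $s(y)\le c$ there is $y'\in Y$ with
\[
\norm{y-y'}\le\tfrac12\qquad\text{and}\qquad s(y')\le C_1\sigma_m .
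\]
Put
\[
u:=\sum_{i<m}y_ie_i+g^\theta_m(y)e_m,\qquad v:=y-u,\qquad x':=R(x-u),\qquad y':=x+v-x'.
\]
Then $\norm{u}=s(y)\le c$, $s(v)=0$ and $\norm{v}\le2$. The points $x+v$ and $x-u$ lie in the same coset, so $y'\in Y$. Also $y-y'=u+x'-x$ has norm at most $\frac12$.

By Lemmas~\ref{lem:certificate} and~\ref{lem:normals}, there are convex combinations $B$ and $B'$ of the forms $B_a$, $a\in A$, such that $B(x)=\mu(x)^2$, $B'(x')=\mu(x')^2$, and $B(x,\cdot)$ and $B'(x',\cdot)$ vanish on $Y$. With \eqref{eq:invisible} we obtain
\begin{align*}
\mu(x)^2+B(y')&=B(x-y')=B(x'-v)\le\mu(x')^2+Kr_{m+1},\\
\mu(x')^2&\le B'(x'+y')=B'(x+v)\le\mu(x)^2+Kr_{m+1}.
\end{align*}
Adding these gives $B(y')\le2Kr_{m+1}$. All indices in $A$ have type $\theta$, so $B(y')\ge(\min_{a\in A}\delta_a)^2Q_\theta(y')$. Now \eqref{eq:visible} gives the claim.

\emph{Step 2.} Let $y\in Y$ be arbitrary. If $s(y)\le2C_1\sigma_m\norm{y}$, take $w=0$. Otherwise put $w_0:=y$. As long as $s(w_j)\le c\norm{w_j}$, Step 1 and scaling give $w_{j+1}\in Y$ with
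\[
\norm{w_{j+1}}\le\tfrac12\norm{w_j},\qquad s(w_j-w_{j+1})\le C_1\sigma_m\norm{w_j}.
\]
All these vectors satisfy $s(y-w_j)\le2C_1\sigma_m\norm{y}$. If the process did not stop, then $w_j\to0$ and we would be in the first case. So it stops at some $w$ with $c\norm{w}<s(w)\le2s(y)$. We can take $C=\max\{2C_1,2/c\}$.
\end{proof}

\section{Subspaces of Infinite Codimension}
\label{sec:infinite}
The seminorms $\abs{\cdot}_m$ and $\abs{\cdot}_m'$ differ by at most $\gamma_m\norm{\cdot}$. This is small, but much larger than the error in Proposition~\ref{prop:gap}. We exploit this by counting dimensions. Put
\[
\tau_m:=2^{-m^2},\qquad\kappa_m:=m^{-2}.
\]
Let $d(m)$ be the largest dimension of a subspace of $Y$ on which $\abs{\cdot}_m\ge\tau_m\norm{\cdot}$. Define $d'(m)$ in the same way with $\abs{\cdot}_m'$. Both numbers are at most $m$.

\begin{lemma}\label{lem:threshold}
For large $m$, the numbers $d(m)$ and $d'(m)$ do not change if $\tau_m$ is replaced by $\kappa_m$ in their definition.
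\end{lemma}
\begin{proof}
Let $s$ be one of the two seminorms, and let $s\ge\tau_m\norm{\cdot}$ on a subspace $E\subseteq Y$ of dimension $j\le m$. Take an Auerbach basis $y^1,\dots,y^j$ of $(E,s)$, so that $\norm{y^i}\le1/\tau_m$. Proposition~\ref{prop:gap} gives $w^i\in Y$ with $\norm{w^i}\le C$ and $s(y^i-w^i)\le C\sigma_m/\tau_m$. For large $m$, every combination $w=\sum_ic_iw^i$ satisfies
\[
s(w)\ge(1-mC\sigma_m/\tau_m)\max_i\abs{c_i}\ge\tfrac12\max_i\abs{c_i}\ge\frac{\norm{w}}{2Cm}\ge\kappa_m\norm{w}.
\]
In particular, the vectors $w^i$ are linearly independent. The converse inequality between the dimensions follows from $\tau_m\le\kappa_m$.
\end{proof}

\begin{lemma}\label{lem:increments}
For large $m$ we have $d(m)\le d(m+1)\le d(m)+1$, and $d(m)=d(m-1)$ implies $d(m+1)=d(m)$.
\end{lemma}
\begin{proof}
The inequality $d(m)\le d(m+1)$ is clear. Write $\kappa:=\kappa_{m+1}$. By Lemma~\ref{lem:threshold} there is a subspace $E_1\subseteq Y$ of dimension $d(m+1)$ on which $\abs{\cdot}_{m+1}\ge\kappa\norm{\cdot}$. On $E_1\cap\ker e_{m+1}^*$ we have $\abs{\cdot}_m\ge\kappa\norm{\cdot}\ge\tau_m\norm{\cdot}$. Hence $d(m+1)\le d(m)+1$.

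Similarly, $\abs{w}_m'\ge\kappa_m\norm{w}$ implies $\abs{w}_m\ge(\kappa_m-\gamma_m)\norm{w}\ge\tau_m\norm{w}$. So Lemma~\ref{lem:threshold} gives
\begin{equation}\label{eq:dprime}
d'(m)\le d(m).
\end{equation}

Now assume that $d(m-1)=d(m)=d$ and $d(m+1)=d+1$. Since $\dim E_1>d(m)$, there is $y\in E_1$ with $\norm{y}=1$ and $\abs{y}_m<\tau_m$. It satisfies $\abs{y_{m+1}}\ge\kappa$. By Lemma~\ref{lem:threshold}, there is also a $d$-dimensional subspace $E_0\subseteq Y$ on which $\abs{\cdot}_{m-1}\ge\kappa\norm{\cdot}$. For $w\in E_0$ and $t\in\bbR$, the two terms in the definition of $\abs{\cdot}_m'$ give
\begin{align*}
\abs{w+ty}_m'&\ge\kappa\norm{w}-\tau_m\abs{t},\\
\abs{w+ty}_m'&\ge(\gamma_m\kappa-\tau_m)\abs{t}-2\norm{w}.
\end{align*}
Add three times the first inequality to $\kappa$ times the second. For large $m$ this yields
\[
4\abs{w+ty}_m'\ge\kappa\norm{w}+(\gamma_m\kappa^2-4\tau_m)\abs{t}\ge4\tau_m(\norm{w}+\abs{t}).
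\]
Thus $E_0+\bbR y$ has dimension $d+1$, and $\abs{\cdot}_m'\ge\tau_m\norm{\cdot}$ on it. This contradicts \eqref{eq:dprime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proximinal}]
By Proposition~\ref{prop:finite}, it remains to show that a proximinal subspace $Y$ of infinite codimension is finite-dimensional. Assume that it is not.

On any fixed finite-dimensional subspace we have $\abs{\cdot}_m=\norm{\cdot}$ for large $m$, so $d(m)\to\infty$. Lemma~\ref{lem:increments} then forces $d(m+1)=d(m)+1$ for all large $m$. Hence there is $h\in\bbN$ with $d(m)+h>m$ for all large $m$.

The finitely supported sequences are dense in $c_0$ and $Y$ has infinite codimension. So there is an $h$-dimensional space $L$ of finitely supported sequences with $L\cap Y=\{0\}$. For large $m$, regard $L$ as a subspace of $\bbR^m$, and take a $d(m)$-dimensional subspace of $Y$ on which $\abs{\cdot}_m\ge\tau_m\norm{\cdot}$. Its projection to the first $m$ coordinates has dimension $d(m)$ and therefore meets $L$ non-trivially. We obtain $u^m\in L$ and $y^m\in Y$ with
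\[
\norm{u^m}=1,\qquad\abs{y^m-u^m}_m=0,\qquad\norm{y^m}\le1/\tau_m .
\]
Proposition~\ref{prop:gap} gives $w^m\in Y$ with $\norm{w^m}\le C$ and $\abs{w^m-u^m}_m\le C\sigma_m/\tau_m\to0$.

Along a subsequence, $u^m$ converges to a unit vector $u\in L$. Along the same subsequence, $w^m\to u$ weakly. Since $Y$ is weakly closed, we get $u\in L\cap Y$, which is a contradiction.
\end{proof}

\section{Non-Uniqueness of Best Approximations}
\label{sec:chebyshev}
We now construct the norm $\nu$, and we may assume $\eps\le\frac12$. Near the coordinate axes, its unit ball will have a flat piece parallel to any given finite-dimensional subspace. Away from the axes, the norm will depend locally on finitely many coordinates.

Partition $\bbN$ into infinite sets $J_0,J_1,J_2,\dots$ and $J_\infty$, and put $D:=\bbN\setminus J_\infty$. Fix a countable dense subset of the unit ball of $\ell_1(D)$. For each $k\in\bbN$, let $(\varphi_i)_{i\in J_k}$ list this subset so that every element occurs infinitely often. With $\beta_k:=2^{-k}/32$, define the seminorm
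\[
\psi(x):=\sum_{k=1}^\infty2^{-k}\sup_{i\in J_k}\abs{x_i+\beta_k\varphi_i(x)} .
\]
It satisfies $\psi\le2\norm{\cdot}$ and does not depend on the coordinates in $J_\infty$.

Let $x^{(1)}\ge x^{(2)}$ be the two largest of the numbers $\abs{x_i}$, counted with multiplicity. Put
\begin{align*}
\nu_1(x)&:=\max_{i\neq j}\bigl(\abs{x_i}+\eps\abs{x_j}\bigr)=x^{(1)}+\eps x^{(2)},\\
\nu_2(x)&:=\bigl(1+\tfrac\eps4\bigr)\norm{x}+\tfrac\eps4\psi(x),
\end{align*}
and $\nu:=\max\{\nu_1,\nu_2\}$. Then $\nu$ is a norm and $\norm{\cdot}\le\nu\le(1+\eps)\norm{\cdot}$. From now on, normals and distances refer to $\nu$.

\begin{lemma}\label{lem:flat}
Let $Y\subseteq c_0$ be finite-dimensional. There is $x\in c_0$ such that $\nu(x+y)=\nu(x)$ for all $y\in Y$ with $\norm{y}\le\frac1{32}$.
\end{lemma}
\begin{proof}
We first assemble a certificate in $Y^\perp$ from the functionals $\varphi_i$. For $\varphi\in\ell_1(D)$ put
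\[
[\varphi]:=\inf\{\norm{\varphi'}_1\setsep\varphi'\in\ell_1(D),\ \varphi'|_Y=\varphi|_Y\}.
\]
This induces a norm on the finite-dimensional space of restrictions to $Y$. For each $k$, the restrictions of the $\varphi_i$, $i\in J_k$, are dense in its unit ball, even after finitely many of them are removed. The unit ball of $Y$ is compact, so
\[
\omega_i:=\sup\{\abs{y_i}\setsep y\in Y,\ \norm{y}\le1\}\to0 .
\]
By the equivalence of norms in finite dimension, $[e_i^*]\to0$ as $i\to\infty$ in $D$.

Put $c_k:=\frac\eps42^{-k}$. Choose $n\in J_0$ so large that $f_0:=(1+\frac\eps4)e_n^*$ satisfies $[f_0]\le c_1\beta_1$. Suppose that $[f_{k-1}]\le c_k\beta_k$. We can then choose $i_k\in J_k$ so large, and with $\varphi_{i_k}$ so close to $-f_{k-1}/(c_k\beta_k)$ with respect to $[\,\cdot\,]$, that
\[
f_k:=f_{k-1}+c_k\bigl(e_{i_k}^*+\beta_k\varphi_{i_k}\bigr)
\]
satisfies $[f_k]\le c_{k+1}\beta_{k+1}$. The sequence $(f_k)$ converges in $\ell_1$ to a functional $f$ with $[f]=0$, that is, $f\in Y^\perp$.

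Next we find a point near which $\nu$ agrees with $f$ on its coset. Put $\rho_k:=\frac1{32}\sup_{i\in J_k}\omega_i$. The sets $J_k$ are disjoint, so $\rho_k\to0$. Therefore
\[
x:=e_n+\sum_{k=1}^\infty(4\beta_k+2\rho_k)\,e_{i_k}
\]
lies in $c_0$. The coefficients in the sum are at most $\frac18$.

Let $z=x+y$ with $y\in Y$ and $\norm{y}\le\frac1{32}$. Then $\norm{z}\le2$, and $\abs{y_i}\le\rho_k$ for $i\in J_k$. For every $i\in J_k\setminus\{i_k\}$ it follows that
\[
z_{i_k}+\beta_k\varphi_{i_k}(z)\ge2\beta_k+\rho_k\ge\abs{z_i+\beta_k\varphi_i(z)} .
\]
Furthermore, $z^{(1)}=z_n\ge\frac{31}{32}$ and $z^{(2)}\le\frac5{32}<\frac14z_n$. Hence $\nu(z)=\nu_2(z)=f(z)=f(x)$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $\nu(x)=1$.
\begin{enumerate}[(a)]
\item There is $i\in\bbN$ such that $\nu(x+te_i)=1$ for all sufficiently small $\abs{t}$.
\item If $x^{(2)}>\frac34x^{(1)}$, then there is a finite set $F\subseteq\bbN$ such that $\nu(x+y)=1$ for all sufficiently small $y$ vanishing on $F$.
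\item If $x^{(2)}\le\frac34x^{(1)}$, then every normal $f$ at $x$ satisfies $\norm{f-\omega e_n^*}_1\le\eps$ for some $n\in\bbN$ and $\omega\in\{-1,1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $x^{(2)}>0$, choose $i\in J_\infty$ with $\abs{x_i}<x^{(2)}$. A small change of this coordinate affects none of $x^{(1)}$, $x^{(2)}$ and $\psi(x)$. If $x^{(2)}=0$, then $\nu=\nu_2$ near $x$, and any $i\in J_\infty$ with $x_i=0$ works.

(b) Here $\nu_1(x)>(1+\frac34\eps)\norm{x}\ge\nu_2(x)$, so $\nu=\nu_1$ near $x$. Take $F:=\{i\setsep\abs{x_i}\ge x^{(2)}/2\}$.

(c) There is a unique $n$ with $\abs{x_n}=x^{(1)}$. Let $\omega$ be the sign of $x_n$. For $z$ near $x$ we have $\nu(z)=\omega z_n+\eps p(z)$, where
\[
p(z):=\max\Bigl\{\sup_{j\neq n}\abs{z_j},\ \tfrac14\abs{z_n}+\tfrac14\psi(z)\Bigr\}
\]
is a seminorm bounded by $\norm{\cdot}$. By \eqref{eq:derivative}, $f(h)\le\omega h_n+\eps\norm{h}$ for all $h$.
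\end{proof}

We can now settle the problem from the introduction.

\nochebyshev*
\begin{proof}
Let $Y$ be a non-trivial proximinal subspace of $(c_0,\nu)$. It suffices to find $x\in c_0$ and $y\in Y\setminus\{0\}$ with
\[
\nu(x+y)=\nu(x)=\dist(x,Y),
\]
since then both $0$ and $-y$ are nearest points to $x$.

Suppose first that $Y$ is finite-dimensional, and take $x$ from Lemma~\ref{lem:flat}. The convex function $y\mapsto\nu(x+y)$ on $Y$ is constant near the origin. So it attains its minimum on a whole neighborhood of the origin.

Suppose next that $Y$ is a hyperplane. Choose $x$ with $\nu(x)=\dist(x,Y)=1$ and a normal $f\in Y^\perp$ at $x$, so that $Y=\ker f$. Take $i$ from Lemma~\ref{lem:dichotomy}(a). Applying \eqref{eq:derivative} to $\pm e_i$ gives $f(e_i)=0$. Hence $e_i\in Y$, and we can take a small multiple of $e_i$ for $y$.

Finally, suppose that $Y$ is infinite-dimensional and $\dim Y^\perp\ge2$. The sphere
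\[
S:=\{f\in Y^\perp\setsep\nu^*(f)=1\}
\]
is connected and symmetric. The closed $\ell_1$-balls of radius $\eps$ around the points $\pm e_n^*$ have mutual distance at least $1$, so their union $U$ is closed. If $S$ were contained in $U$, it would lie in a single ball, which is impossible since $S=-S$. Thus $S\setminus U$ is a non-empty open subset of $S$.

By Lemma~\ref{lem:certificate}(b), this subset contains a functional $f$ that is a normal at some point $x$. Then $\nu(x)=\dist(x,Y)=1$ by Lemma~\ref{lem:certificate}(a). Since $f\notin U$, Lemma~\ref{lem:dichotomy}(c) shows that $x^{(2)}>\frac34x^{(1)}$. Let $F$ be the finite set from Lemma~\ref{lem:dichotomy}(b). As $Y$ is infinite-dimensional, it contains arbitrarily small non-zero vectors $y$ vanishing on $F$, and these satisfy $\nu(x+y)=\nu(x)$.
\end{proof}

\end{document}
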